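\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Eb}{\mathcal{E}_{\mathrm{bulk}}}
\newcommand{\Ee}{\mathcal{E}_{\mathrm{edge}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\enorm}[1]{\lVert#1\rVert_{\mathrm{e}}}
\newcommand{\hs}[1]{\lVert#1\rVert_{S^2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Fluctuations of finite Weyl-Heisenberg ensembles]{A strong Szeg\H{o} theorem in phase space and the fluctuations of finite Weyl-Heisenberg ensembles}
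\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite Weyl-Heisenberg ensembles are the determinantal point processes on $\bR^{2d}$ generated by the leading eigenfunctions of a time-frequency localization operator. They extend the finite Ginibre ensemble to general windows and domains, and obey an analogue of the circular law. We determine their fluctuations. For every Schwartz window and every Fermi level outside a closed null set, we prove a strong Szeg\H{o} theorem for linear statistics. The limit is Gaussian, and its variance is a Dirichlet integral over the domain plus an $H^{1/2}$ energy along an explicit flow on the boundary. This holds for $C^1$ Jordan domains in the plane and, in higher dimension, for $C^2$ domains whose closed characteristics have measure zero. For planar domains of arbitrary topology we find the form of every limit law; it need not be Gaussian. The proof is based on commutator identities and requires neither symmetry nor integrability.

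The same argument applies to Schr\"odinger operators and answers two questions of Deleporte and Lambert on free fermions, concerning the variance of smooth statistics in dimension $d\geq2$ and the symmetric double well with an odd number of particles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite Weyl-Heisenberg ensembles}

This article concerns the determinantal point processes on $\bR^{2d}$ with correlation kernel
\begin{equation}\label{eq_kernel}
\sum_{j=1}^{N_R}V_g\phi_j(z)\,\overline{V_g\phi_j(z')}.
\end{equation}
Here the \emph{window} $g\in\mathcal{S}(\bR^d)$ has $\norm{g}_2=1$, and $V_gu(z)=\langle u,\pi(z)g\rangle$, with $\pi(x,\xi)g(t)=e^{2\pi i\xi t}g(t-x)$, is the short-time Fourier transform. The $\phi_j$ are orthonormal eigenfunctions of the localization operator
\begin{equation}\label{eq_H}
H_{R\Omega}=V_g^*\,1_{R\Omega}\,V_g,
\end{equation}
with eigenvalues $\lambda_1\geq\lambda_2\geq\ldots$, and $R\to\infty$ along an arbitrary sequence. Throughout, $\Omega\subset\bR^{2d}$ is a non-empty bounded open set whose boundary $\Sigma$ is of class $C^1$ if $d=1$, and of class $C^2$ if $d\geq2$. We write $\nu(p)$ for the outer unit normal and $\sigma$ for the surface measure.

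For $N_R=\lceil|R\Omega|\rceil$, the process \eqref{eq_kernel} is the \emph{finite Weyl-Heisenberg (WH) ensemble} of Abreu, Gr\"ochenig and Romero \cite{AGR}. A Gaussian window and a disk give the finite Ginibre ensemble, and the Hermite window $h_r$ gives a droplet of shape $\Omega$ in the $r$-th Landau level. It is shown in \cite{AGR} that the rescaled one-point intensity converges to $1_\Omega$. This describes, to leading order, the mean of the linear statistic $\mathcal{X}_R(f)=\sum_zf(z/R)$, where $z$ runs over the points of the process. Our subject is the fluctuation
\[
\cF_R(f)=\mathcal{X}_R(f)-\bE\,\mathcal{X}_R(f).
\]

For the Ginibre ensemble, Rider and Vir\'ag \cite{RV} proved that $\cF_R(f)$ converges, without normalization, to a Gaussian variable with variance
\begin{equation}\label{eq_RV}
\frac1{4\pi}\int_{\mathbb D}|\nabla f|^2+\sum_{k\geq1}k|\hat f_k|^2,
\end{equation}
where $\hat f_k$ are the Fourier coefficients of $f$ on the unit circle. The first term is that of the Gaussian free field, and the second is produced by the edge. Versions of \eqref{eq_RV} are known for random normal matrices \cite{AHM} and for polyanalytic Ginibre ensembles \cite{HW}. In higher dimension there are results in the bulk \cite{Be} and, including the edge, in the presence of a circle symmetry \cite{Io}. The closest work is that of Deleporte and Lambert \cite{DL4}, who treat Toeplitz operators with a $C^\infty$ symbol, for $d=1$, the Gaussian window and a connected edge. They find \eqref{eq_RV} with the edge parametrized by the Hamiltonian flow of the symbol.

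Their description of the edge rests on the quantum integrability of smooth Hamiltonians with one degree of freedom, and it does not apply to \eqref{eq_H}. The symbol $1_{R\Omega}$ has no Hamiltonian flow, and the Weyl symbol of $H_{R\Omega}$ varies at the scale of the uncertainty principle. Moreover, for $d\geq2$ there is in general no integrability.

\subsection{The edge flow}

The role of the Hamiltonian flow will be played by a flow on $\Sigma$ that is determined by the window. Let $W$ be the Wigner distribution of $g$, let $z^0=\int zW(z)\,dz$ be its mean, and let $C_g$ be its covariance matrix. For a unit vector $\nu$ we set
\[
F(\nu,t)=\int_{z\cdot\nu>t}W(z)\,dz,\qquad w_\nu(t)=-\partial_tF(\nu,t).
\]
Each marginal $w_\nu$ is a probability density.

\begin{definition}
A level $\mu\in(0,1)$ is \emph{regular} if $w_\nu(t)>0$ whenever $F(\nu,t)=\mu$. In this case $t_\nu(\mu)$ denotes the unique solution of $F(\nu,t)=\mu$.
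\end{definition}

The next statement relates levels to numbers of points. For $C^2$ boundaries, part (ii) follows from Oldfield's two-term Szeg\H{o} theorem \cite{Ol}.

\begin{prop}\label{prop_level}
{\rm(i)} For every window, the regular levels form an open subset of full measure in $(0,1)$.

{\rm(ii)} Let $\mu$ be regular and $\tau(\mu)=\int_\Sigma t_{\nu(p)}(\mu)\,d\sigma(p)$. If $N_R=|R\Omega|+(\tau(\mu)+o(1))R^{2d-1}$, then $\lambda_{N_R}\to\mu$.
\end{prop}

For instance, if $g$ is even and $w_\nu(0)>0$ for all $\nu$, then $N_R=\lceil|R\Omega|\rceil$ corresponds to the regular level $\mu=1/2$. For a Gaussian window all levels are regular.

Given a regular level, we define the \emph{edge velocity} $v(p)=w_{\nu(p)}(t_{\nu(p)}(\mu))$ for $p\in\Sigma$. With $J(x,\xi)=(-\xi,x)$, let
\begin{equation}\label{eq_flow}
\Xi=v\,J\nu,\qquad d\ell=\frac{d\sigma}{2\pi v}.
\end{equation}
The vector field $\Xi$ is tangent to $\Sigma$ and generates a $C^1$ flow $\Phi_t$, the \emph{edge flow}. (For $d=1$ this is motion along $C^1$ curves with a continuous positive speed.) Its orbits are the characteristics of $\Sigma$, which depend only on $\Omega$. Finally, let $\cE=\Eb+\Ee$, where
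\begin{equation}\label{eq_energy}
\Eb(f)=\int_\Omega\nabla f\cdot C_g\nabla f,\qquad
\Ee(f)=\frac1{4\pi}\int_\Sigma\int_{\bR}\frac{|f(\Phi_tp)-f(p)|^2}{t^2}\,dt\,d\ell(p).
\end{equation}

\subsection{Gaussian fluctuations}

Let $\cC^0$ be the space of bounded, uniformly continuous functions on $\bR^{2d}$, and let $\cC^1$ consist of those $f\in\cC^0$ whose first derivatives belong to $\cC^0$. The following is our main result.

\begin{theorem}\label{th_main}
Suppose that $\lambda_{N_R}$ converges to a regular level, and that one of the following holds:
\begin{itemize}
\item[(a)] $d=1$ and $\Sigma$ is connected;
\item[(b)] the periodic points of $\Phi$ have surface measure zero;
\item[(c)] $\liminf R\,(\lambda_{N_R}-\lambda_{N_R+1})>0$.
\end{itemize}
Then, for every real $f\in\cC^1$ and every $s_0>0$,
\begin{equation}\label{eq_main}
\log\bE\,e^{s\cF_R(f)}=\frac{s^2}{2}R^{2d-2}\big(\cE(f)+o(1)\big),
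\end{equation}
uniformly for $s\in[-s_0,s_0]$. In particular, $R^{2-2d}\Var\cF_R(f)\to\cE(f)$, and $R^{1-d}\cF_R(f)$ converges in law to a centered Gaussian variable with variance $\cE(f)$.
\end{theorem}

Some comments are in order.

(i) In case (a), $\Ee(f)=\sum_{k\geq1}k|\hat f_k|^2$, where $\hat f_k$ are the Fourier coefficients of the periodic function $t\mapsto f(\Phi_tp)$. Thus \eqref{eq_RV} extends to general windows and $C^1$ Jordan domains. The limiting density does not depend on the window, but the fluctuations do, and only through $C_g$ and $v$.

(ii) For $g=h_r$ the Wigner distribution is radial, $w_\nu=h_r^2$, and $v$ is constant. Let $\Omega$ be a Jordan domain and $N_R=|R\Omega|+t_0R\,\sigma(\Sigma)+o(R)$, with $h_r(t_0)\neq0$. Then the limiting variance is
\[
\frac{2r+1}{4\pi}\int_\Omega|\nabla f|^2+\sum_{k\geq1}k|\hat f_k|^2,
\]
with Fourier coefficients taken in normalized \emph{arc length}. The edge term is the same in all Landau levels. For random normal matrices, harmonic measure appears in place of arc length \cite{AHM}.

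(iii) Condition (b) is the familiar hypothesis of Duistermaat and Guillemin \cite{DG}. It allows both integrable boundaries, such as irrational ellipsoids, and chaotic ones. For $d\geq2$, \eqref{eq_main} goes beyond a central limit theorem: the Gaussian rate persists for deviations of order $R^{2d-2}$.

(iv) We make no claim about levels that are not regular. For odd $r$, this excludes the value $t_0=0$ in (ii).

\subsection{Resonances}

Hypotheses (a)--(c) serve to exclude a contribution from almost equal eigenvalues on the two sides of the truncation in \eqref{eq_kernel}. Without these hypotheses, $\cE(f)$ is still a lower bound for the variance, and it is the correct value for most truncations.

\begin{theorem}\label{th_all}
Let $f\in\cC^1$ be real.

{\rm(i)} If $\lambda_{N_R}$ converges to a regular level, then
\[
\cE(f)\leq\liminf R^{2-2d}\Var\cF_R(f)\leq\limsup R^{2-2d}\Var\cF_R(f)<\infty.
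\]

{\rm(ii)} Let $N_R=\#\{j:\lambda_j\geq\mu\}$. Then the supremum over $0<|s|\leq s_0$ of the modulus of the term $o(1)$ in \eqref{eq_main} tends to zero in measure, as a function of $\mu\in(0,1)$.
\end{theorem}

In the plane we can say what the excess consists of. Let $\Sigma_1,\ldots,\Sigma_M$ be the components of $\Sigma$, and let $\langle f\rangle_l$ be the average of $f$ on $\Sigma_l$ with respect to $\ell$.

\begin{theorem}\label{th_multi}
Let $d=1$, and suppose that $\lambda_{N_R}$ converges to a regular level. Then there are a subsequence and a determinantal random subset of $\{1,\ldots,M\}$, with deterministic cardinality and indicator variables $\xi_l$, such that for every real $f\in\cC^1$
\[
\cF_R(f)\longrightarrow\sqrt{\cE(f)}\,\mathcal{N}+\sum_{l=1}^M\langle f\rangle_l\,(\xi_l-\bE\xi_l)
\]
in law along that subsequence. Here $\mathcal N$ is a standard Gaussian variable independent of the $\xi_l$.
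\end{theorem}

The second term does occur, already for two disks; see Section \ref{sec_examples}.

\subsection{Free fermions}

Let $Q:\bR^d\to\bR$ be continuous and tend to $+\infty$ at infinity, and let $E>\min Q$. Assume that $Q$ is $C^\infty$ near $\{Q\leq E\}$ and that $\nabla Q\neq0$ on $\{Q=E\}$. Given $E_\hbar\to E$, the spectral projection of $\mathcal{H}_\hbar=-\hbar^2\Delta+Q$ onto $(-\infty,E_\hbar]$ defines a determinantal process on $\bR^d$. We denote its centered linear statistics by $\cF_\hbar(f)$.

For $d=1$, Deleporte and Lambert \cite{DL2} proved a strong Szeg\H{o} theorem for a single well and for generic multiple wells. They pose as an open problem the exact asymptotics of $\Var\cF_\hbar(f)$ for smooth $f$ and $d\geq2$. They also leave open whether a central limit theorem holds for the symmetric double well with an odd number of particles. (Bounds for the variance are given in \cite{DL1}. For indicator functions, where the leading term is local and carries a logarithm, see \cite{DL3,MZ}.)

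Let $\mathfrak h(x,\xi)=|\xi|^2+Q(x)$, $\Omega=\{\mathfrak h<E\}$ and $v=|\nabla\mathfrak h|$. Then \eqref{eq_flow} defines the Hamiltonian flow, with time reversed.

\begin{theorem}\label{th_fermi}
For real $f\in C_c^\infty(\bR^d)$, Theorems \ref{th_main}, \ref{th_all} and \ref{th_multi} hold for $\cF_\hbar(f)$, with $R^2=(2\pi\hbar)^{-1}$ and with $\Ee$ in place of $\cE$. Condition {\rm(c)} becomes $\liminf\hbar^{-1}\dist(E_\hbar,\operatorname{spec}\mathcal H_\hbar)>0$, and convergence in measure refers to the energies in a neighborhood of $E$. In particular, if the periodic orbits of energy $E$ have measure zero, then
\begin{equation}\label{eq_fermi}
(2\pi\hbar)^{d-1}\Var\cF_\hbar(f)\longrightarrow\frac1{8\pi^2}\int_{\mathfrak h=E}\int_{\bR}\frac{|f(x(t))-f(x(0))|^2}{t^2}\,dt\,\frac{d\sigma}{|\nabla\mathfrak h|},
\end{equation}
where $x(t)$ is the classical trajectory.
\end{theorem}

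Some hypothesis is necessary: in Section \ref{sec_examples} we give a potential for which the left side of \eqref{eq_fermi} has no limit. We also show there that the central limit theorem fails for the double well, and we identify the limit.

An integral of the type \eqref{eq_fermi} appears in the work of Guillemin and Okikiolu on quadratic Szeg\H{o} traces for elliptic operators on compact manifolds \cite{GO2}; see also \cite{LRS}. Formula \eqref{eq_fermi} is a semiclassical counterpart of their result. The asymptotics of the full determinant, as in \eqref{eq_main}, were obtained by the same authors for Zoll manifolds \cite{GO1}.

\subsection{The method}

We never approximate individual eigenfunctions. Let $P$ be the projection onto $\phi_1,\ldots,\phi_{N_R}$, and let $A,B$ be localization operators with slowly varying symbols. The trace of $P[A,B]$ can be computed from the limiting density $1_\Omega$ alone, and Stokes' theorem turns the result into an integral over $\Sigma$. We use this identity twice: to count the eigenvalues in intervals of length $1/R$, and to find the distribution of the matrix elements of $A$ across the truncation. We then split $f$ into positive and negative frequencies along the edge flow, which yields an approximate differential equation for the Laplace transform.

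Several of these ideas have a history. The trace identity is the Schwinger term of bosonization \cite{ML}, and the edge term of the variance is expected from the theory of chiral edge modes \cite{We,OLMSE}. The frequency splitting adapts the Wiener-Hopf approach to Szeg\H{o}'s theorem \cite{Wi}, and the differential equation plays the role of the loop equation in \cite{Jo,AHM}. Lemma \ref{lemma_blocks} is a variant of a commutator estimate of Laptev and Safarov \cite{LS}.

\subsection{Organization}

Section \ref{sec_ps} develops the phase-space calculus. In Section \ref{sec_edge} we isolate three properties of \eqref{eq_H} on which the rest of the argument depends. Section \ref{sec_spec} studies the spectrum near the truncation, and Section \ref{sec_szego} contains the proofs of Theorems \ref{th_main} and \ref{th_all}. Theorem \ref{th_multi} is proved in Section \ref{sec_multi}. Section \ref{sec_fermi} treats Schr\"odinger operators and the examples. The appendix recalls the determinantal formulas and proves Proposition \ref{prop_level}.

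\section{Calculus on phase space}\label{sec_ps}

\subsection{The short-time Fourier transform}

The facts in this subsection are standard; see \cite[Chapters 1--3]{Fo}. We write $V=V_g$ and $K=VV^*$. For $\gamma,\gamma'\in\mathcal S(\bR^d)$ we have $V_\gamma^*V_{\gamma'}=\langle\gamma,\gamma'\rangle I$, and the integral kernel of $V_\gamma V_{\gamma'}^*$ is bounded by a rapidly decreasing function of $z-z'$. In particular, $K$ is an orthogonal projection. The Weyl symbol of $V^*mV$ is $m*W$.

Let $Z=(t_1,\ldots,t_d,\frac1{2\pi i}\partial_{t_1},\ldots,\frac1{2\pi i}\partial_{t_d})$, and let
\[
\{a,b\}=\partial_xa\cdot\partial_\xi b-\partial_\xi a\cdot\partial_xb=J\nabla a\cdot\nabla b.
\]
The Weyl transform satisfies $[a^w,Z_\alpha]=\frac i{2\pi}\{a,z_\alpha\}^w$. With $g_\alpha=(Z_\alpha-z^0_\alpha)g$ we have
\begin{equation}\label{eq_Z}
VZ_\alpha=z_\alpha V+V_{Z_\alpha g},\qquad g_\alpha\perp g,\qquad
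\langle g_\alpha,g_\beta\rangle=(C_g)_{\alpha\beta}-\tfrac i{4\pi}\{z_\alpha,z_\beta\}.
\end{equation}
For operators, $O(\cdot)$ and $o(\cdot)$ refer to the operator norm. The trace norm and the Hilbert-Schmidt norm are denoted by $\norm{\cdot}_{S^1}$ and $\hs{\cdot}$.

\subsection{Slowly varying symbols}

We set
\[
a_R=a(\cdot/R),\qquad A(a)=V^*a_RV,\qquad n_R=R^{2d-2}.
\]
The map $A$ is positive, $A(1)=I$, $\norm{A(a)}\leq\norm a_\infty$, and $\hs{A(a)}\leq R^d\norm a_2$. We need the first two terms of the product formula (cf.\ \cite{CG}) for symbols with only one derivative. Let
\[
\Gamma(a,b)=\nabla a\cdot C_g\nabla b-\tfrac i{4\pi}\{a,b\}.
\]

\begin{lemma}\label{lemma_calc}
{\rm(i)} If $c,c'\in\cC^0$ and $\gamma\in\mathcal S$, then $c_RV_\gamma=V_\gamma A(c)+o(1)$ and $A(cc')=A(c)A(c')+o(1)$.

{\rm(ii)} If $a,b\in\cC^1$, then
\begin{align}
(I-K)a_RV&=-R^{-1}\textstyle\sum_\alpha V_{g_\alpha}A(\partial_\alpha a)+o(R^{-1}),\label{eq_hankel}\\
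A(ab)&=A(a)A(b)+R^{-2}A(\Gamma(a,b))+o(R^{-2}).\label{eq_product}
\end{align}
The errors in {\rm(i)} and {\rm(ii)} are uniform on compact subsets of $\cC^0$ and $\cC^1$, respectively.

{\rm(iii)} If $a,b\in C_c^1$, then $\norm{[A(a),A(b)]}_{S^1}=O(n_R)$.
\end{lemma}

\begin{proof}
We have $c_RV_\gamma-V_\gamma A(c)=[c_R,V_\gamma V^*]V$, and the commutator tends to zero by Schur's test. This gives (i).

Next, $(I-K)a_RV=[a_R,K]V$. If $\omega$ is the (bounded) modulus of continuity of $\nabla a$, then
\[
|a_R(z)-a_R(z')-R^{-1}\nabla a(z/R)\cdot(z-z')|\leq R^{-1}|z-z'|\,\omega(|z-z'|/R).
\]
By Schur's test, $[a_R,K]=R^{-1}\sum_\alpha(\partial_\alpha a)_R[z_\alpha,K]+o(R^{-1})$. By \eqref{eq_Z}, $[z_\alpha,K]V=(I-K)z_\alpha V=-V_{g_\alpha}$, so \eqref{eq_hankel} follows from (i). Inserting \eqref{eq_hankel} into
\begin{equation}\label{eq_semi}
A(ab)-A(a)A(b)=\big((I-K)\bar a_RV\big)^*(I-K)b_RV
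\end{equation}
and using \eqref{eq_Z} and (i), we obtain \eqref{eq_product}. All errors depend only on bounds and moduli of continuity, whence the uniformity.

Part (iii) follows from \eqref{eq_semi} and
\[
\hs{[b_R,K]}^2=\iint|b_R(z)-b_R(z')|^2|K(z,z')|^2\,dz\,dz'\lesssim n_R\norm{\nabla b}_2^2.\qedhere
\]
\end{proof}

\subsection{Indicator symbols}

For a measurable set $S\subseteq\bR^{2d}$ let
\[
H_S=V^*1_SV,\qquad Y^S_\alpha=2\pi i\big(V^*1_SV_{g_\alpha}-V_{g_\alpha}^*1_SV\big).
\]
Since multiplication operators commute,
\begin{equation}\label{eq_comm_exact}
[H_S,A(a)]=\big((I-K)\bar a_RV\big)^*1_SV-V^*1_S(I-K)a_RV.
\end{equation}
By Lemma \ref{lemma_calc}(i), $A(c)$ commutes with $V_\gamma^*1_SV_{\gamma'}$ up to $o(1)$, uniformly in $S$. Hence \eqref{eq_hankel} gives, for $a\in\cC^1$ and uniformly in $S$,
\begin{equation}\label{eq_comm}
2\pi iR\,[H_S,A(a)]=\textstyle\sum_\alpha A(\partial_\alpha a)Y^S_\alpha+o(1).
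\end{equation}
By \eqref{eq_Z}, $Y_\alpha^S=2\pi i[H_S,Z_\alpha]$ as forms on $\mathcal S$. For a half-space $S=\{z\cdot\nu<s\}$, the Weyl symbol of $H_S$ is $F(\nu,z\cdot\nu-s)$, a function of a linear form. Therefore, with $T=\nu\cdot Z-s$,
\begin{equation}\label{eq_half}
H_S=F(\nu,T),\qquad Y_\alpha^S=(J\nu)_\alpha\,w_\nu(T).
\end{equation}

\section{Regular edges}\label{sec_edge}

\subsection{Definitions}

Let $v$ be any positive function on $\Sigma$, continuous if $d=1$ and $C^1$ if $d\geq2$. We define $\Xi$, $\Phi$, $\ell$ and $\cE$ by \eqref{eq_flow} and \eqref{eq_energy}, and write $\Xi a=\Xi\cdot\nabla a$.

\begin{definition}\label{def_edge}
A family $H=H_R$ of compact self-adjoint operators on $L^2(\bR^d)$ has a \emph{regular edge} at the level $\mu>0$, with velocity $v$ and scale $\Lambda=\Lambda_R\geq R$, if the following hold.
\begin{itemize}
\item[(E1)] If $\mu_R\to\mu$ and $c\in\cC^0$, then $R^{-2d}\tr\big(1_{(\mu_R,\infty)}(H)A(c)\big)\to\int_\Omega c$.
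\item[(E2)] If $a\in\cC^1$, then $[H,A(a)]=O(\Lambda^{-1})$ and $\hs{[H,A(a)]}=O(R^{d-3/2})$.
\item[(E3)] Let $a\in\cC^1$ and $c\in\cC^0$, with $c=\Xi a$ on $\Sigma$. If $u_R$ are unit vectors with $\norm{(H-\mu)u_R}\to0$, then $\norm{(i\Lambda[H,A(a)]-A(c))u_R}\to0$.
\end{itemize}
A \emph{Fermi projection} is a family of orthogonal projections $P$ such that $1_{(\mu_R,\infty)}(H)\leq P\leq1_{[\mu_R,\infty)}(H)$ for some $\mu_R\to\mu$.
\end{definition}

By the positivity of $A$, (E1) holds with any Fermi projection $P$ in place of $1_{(\mu_R,\infty)}(H)$. In particular, $P$ has rank $O(R^{2d})$.

\subsection{The edge of a localization operator}

\begin{prop}\label{prop_edge}
If $\mu$ is a regular level, then $H=H_{R\Omega}$ has a regular edge at $\mu$, with velocity $v(p)=w_{\nu(p)}(t_{\nu(p)}(\mu))$ and scale $\Lambda=2\pi R$.
\end{prop}

\begin{proof}
\emph{Step 1: Proof of (E1) and (E2).} Since $|R\Omega\setminus(R\Omega+z)|\lesssim R^{2d-1}|z|$,
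\begin{equation}\label{eq_plunge}
\tr(H-H^2)=\hs{(I-K)1_{R\Omega}V}^2=\int_{R\Omega}\int_{(R\Omega)^c}|K(z,z')|^2\,dz'dz=O(R^{2d-1}).
\end{equation}
On $[0,1]$ we have $|1_{(\mu_R,\infty)}(\lambda)-\lambda|\lesssim\lambda(1-\lambda)$, so the projection in (E1) may be replaced by $H$. Then (E1) follows from $\tr(HA(c))=\int_{R\Omega}\int c_R(z')|K(z,z')|^2dz'dz$ and $\int|K(z,z')|^2dz'=1$. Property (E2) follows from \eqref{eq_comm_exact}, \eqref{eq_hankel} and \eqref{eq_plunge}.

\emph{Step 2: Local models.} Extend the components $\Xi_\alpha$ of $\Xi$ to functions in $\cC^0$, and set $D=H-\mu$. Let $B$ be either $Y_\alpha^{R\Omega}-A(\Xi_\alpha)$, or $A(c)$ with $c\in\cC^0$ vanishing on $\Sigma$. By \eqref{eq_comm} and Lemma \ref{lemma_calc}(i), (E3) follows once we show that, uniformly over unit vectors $u$,
\begin{equation}\label{eq_dom}
\norm{Bu}\leq C_0\norm{Du}+o(1).
\end{equation}

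To each $\zeta\in\bR^{2d}$ we attach a set $S$ and a point $p$. If $\dist(\zeta,R\Sigma)\leq\sqrt R$, we let $Rp$ be a point of $R\Sigma$ nearest to $\zeta$, and $S=\{(z-Rp)\cdot\nu(p)<0\}$. Otherwise we let $p=\zeta/R$, with $S=\bR^{2d}$ if $\zeta\in R\Omega$ and $S=\emptyset$ if not. Set $D_\zeta=H_S-\mu$, and let $B_\zeta$ be $Y_\alpha^S-\Xi_\alpha(p)I$ or $c(p)I$, respectively. We claim that
\begin{equation}\label{eq_model}
\norm{B_\zeta u}\leq C_0\norm{D_\zeta u},\qquad u\in L^2(\bR^d),
\end{equation}
with $C_0$ independent of $\zeta$ and $R$. If $S$ is $\bR^{2d}$ or $\emptyset$, then $D_\zeta$ equals $1-\mu$ or $-\mu$, and this is clear. If $S$ is a half-space, then $c(p)=0$, and the remaining case follows from \eqref{eq_half} and
\[
|w_\nu(t)-w_\nu(t_\nu(\mu))|\lesssim\min\{1,|t-t_\nu(\mu)|\}\lesssim|F(\nu,t)-\mu|.
\]
The last inequality holds because $F(\nu,\cdot)$ is monotone and, by regularity and compactness, $w_\nu$ is bounded below near $t_\nu(\mu)$, uniformly in $\nu$.

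\emph{Step 3: Patching.} Write $B^\sharp=VBV^*$. Each of $B,D,B_\zeta,D_\zeta$ is a sum of at most three terms $V_\gamma^*mV_{\gamma'}$, with $\gamma,\gamma'\in\{g,g_\alpha\}$ and $m$ uniformly bounded. Hence the kernels of $B^\sharp$ and $D^\sharp$ decay rapidly off the diagonal, uniformly in $R$.

Let $\mathbb B$ be the ball with center $\zeta$ and any fixed radius $\rho$. The symbols $m$ that occur in $B-B_\zeta$ and $D-D_\zeta$ tend to zero in $L^2(\mathbb B)$, uniformly in $\zeta$. Indeed, $c$ and $\Xi_\alpha$ are uniformly continuous. If $\mathbb B$ misses $R\Sigma$, then $S$ and $R\Omega$ agree on $\mathbb B$. If $\mathbb B$ meets $R\Sigma$, they differ there by a set of measure $o(1)$, because $\Sigma$ is $C^1$. As $\rho$ is arbitrary, it follows that $\hs{mV_{\gamma'}V^*1_{\mathbb B}}\to0$. Together with \eqref{eq_model}, this gives
\begin{equation}\label{eq_local}
\norm{B^\sharp\Psi}\leq C_0\norm{D^\sharp\Psi}+o(1)\norm\Psi
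\end{equation}
for all $\Psi$ supported in $\mathbb B$, uniformly in $\zeta$.

Let $\chi$ be smooth and supported in the unit ball, with $\norm\chi_2=1$, and set $\chi_\zeta(z)=\rho^{-d}\chi((z-\zeta)/\rho)$. Then
\[
\int|\chi_\zeta(z)|^2d\zeta=1,\qquad\int|\chi_\zeta(z)-\chi_\zeta(z')|^2d\zeta\lesssim\rho^{-2}|z-z'|^2.
\]
By Minkowski's inequality and Schur's test, $\int\norm{[B^\sharp,\chi_\zeta]Vu}^2d\zeta\lesssim\rho^{-2}$, and likewise for $D^\sharp$. We apply \eqref{eq_local} to $\Psi=\chi_\zeta Vu$ and take the $L^2$ norm in $\zeta$. This yields $\norm{Bu}\leq C_0\norm{Du}+O(\rho^{-1})+o(1)$ for every $\rho$, and \eqref{eq_dom} follows.
\end{proof}

\section{The spectrum near the Fermi level}\label{sec_spec}

From now on, $H$ is any family with a regular edge, $P$ is a Fermi projection, $P^\perp=I-P$, and
\[
L=\Lambda(H-\mu_R).
\]
We choose an orthonormal basis $\{\phi_j\}$ of $L^2(\bR^d)$ such that $L\phi_j=x_j\phi_j$ and each $\phi_j$ lies in $\ran P$ or in $\ran P^\perp$. We write $B_{kj}=\langle B\phi_j,\phi_k\rangle$. An index $j$ is called \emph{near} if $|x_j|\leq\Lambda R^{-1/8}$, and \emph{far} otherwise. Let $\Pi$ be the projection onto the span of the near $\phi_j$, and consider the seminorm on families of operators
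\[
\enorm B=\limsup_{R\to\infty}\norm{B\Pi}.
\]
By (E3) with $a=0$, $\enorm{A(c)}=0$ if $c$ vanishes on $\Sigma$. We may therefore use functions on $\Sigma$ as symbols: continuous and $C^1$ functions on $\Sigma$ are tacitly extended to $C_c(\bR^{2d})$ and $C^1_c(\bR^{2d})$. Property (E3) then gives
\begin{equation}\label{eq_E3}
\enorm{A(c)}\leq\max_\Sigma|c|,\qquad\enorm{i[L,A(a)]-A(\Xi a)}=0.
\end{equation}

\subsection{A trace identity}

\begin{lemma}\label{lemma_trace}
For $a,b\in\cC^1$,
\[
n_R^{-1}\tr\big(P[A(a),A(b)]\big)\longrightarrow\frac i{2\pi}\int_\Omega\{a,b\}=i\int_\Sigma a\,\Xi b\,d\ell.
\]
\end{lemma}

\begin{proof}
By \eqref{eq_product}, $[A(a),A(b)]=\frac i{2\pi}R^{-2}A(\{a,b\})+o(R^{-2})$, and the limit follows from (E1). For smooth functions, $\{a,b\}=-\operatorname{div}(aJ\nabla b)$, so that $\int_\Omega\{a,b\}=\int_\Sigma a\,J\nu\cdot\nabla b\,d\sigma$. This identity extends to $\cC^1$ by approximation.
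\end{proof}

A finite measure on $\Sigma$ that annihilates $\Xi b$ for all $b\in C^1(\Sigma)$ is invariant under the flow, because $\frac d{dt}b\circ\Phi_t=\Xi(b\circ\Phi_t)$. Taking $a=1$ in the lemma, we see that $\ell$ is invariant.

\subsection{Counting eigenvalues}

For $y>0$ let $q_y(x)=y/(x^2+y^2)$. We consider the positive functional on $\cC^0$
\[
m_{y,R}(c)=n_R^{-1}\sum_{j\ \mathrm{near}}q_y(x_j)\,\langle A(c)\phi_j,\phi_j\rangle.
\]
For large $R$ we have
\begin{equation}\label{eq_count}
n_R^{-1}\#\{j:|x_j|\leq y\}\leq2y\,m_{y,R}(1).
\end{equation}

\begin{prop}\label{prop_count}
{\rm(i)} There are $y_0,C_1>0$ such that $\limsup m_{y,R}(1)\leq C_1$ for every $y\geq y_0$.

{\rm(ii)} If the periodic points of $\Phi$ have measure zero, then
\begin{equation}\label{eq_nocluster}
\lim_{y\to0}\ \limsup_{R\to\infty}\ n_R^{-1}\#\{j:|x_j|\leq y\}=0.
\end{equation}
\end{prop}

\begin{proof}
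\emph{Step 1: The basic inequality.} Let $\theta_y(x)=\arctan(x/y)$, so that $\theta_y'=q_y$. Then
\begin{equation}\label{eq_arctan}
|\theta_y(x+h)-\theta_y(x)-q_y(x)h|\leq15\,y^{-1}q_y(x)h^2,\qquad x,h\in\bR.
\end{equation}
To check this, we may take $y=1$. If $|h|\leq\frac12\sqrt{1+x^2}$, then $|\theta_1''|\leq q_1\leq4q_1(x)$ between $x$ and $x+h$, and Taylor's formula applies. Otherwise the left side is at most $\pi+q_1(x)|h|\leq(4\pi+2)q_1(x)h^2$.

Fix $y>0$ and $b\in C_c^1$. The operator $B=A(b)$ is Hilbert-Schmidt, and
\[
\tr\big(\theta_y(L)[B,B^*]\big)=\sum_{j,k}\big(\theta_y(x_k)-\theta_y(x_j)\big)|B_{kj}|^2.
\]
Hence \eqref{eq_arctan} implies
\begin{equation}\label{eq_basic0}
\sum_jq_y(x_j)\langle[L,B]\phi_j,B\phi_j\rangle\leq\tr\big(\theta_y(L)[B,B^*]\big)+\frac{15}y\sum_jq_y(x_j)\norm{[L,B]\phi_j}^2.
\end{equation}
As $\tr[B,B^*]=0$, the trace on the right equals $\int q_y(s)\tr(1_{(s,\infty)}(L)[B,B^*])\,ds$. For each $s$, $1_{(s,\infty)}(L)$ is a Fermi projection. By Lemma \ref{lemma_trace}, Lemma \ref{lemma_calc}(iii) and dominated convergence, the trace is therefore $n_R\big(\pi\int\im(\bar b\,\Xi b)\,d\ell+o(1)\big)$.

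For far $j$ we have $q_y(x_j)\leq yR^{1/4}\Lambda^{-2}$. By (E2) and $\hs B=O(R^d)$, the far terms in both sums of \eqref{eq_basic0} contribute
\[
O\big(R^{1/4}(\Lambda^{-1}R^{2d-3/2}+R^{2d-3})\big)=o(n_R).
\]
For near $j$, \eqref{eq_E3} gives $[L,B]\phi_j=-iA(\Xi b)\phi_j+o(1)$, uniformly in $j$. Using Lemma \ref{lemma_calc}(i) and taking real parts, we arrive at
\begin{equation}\label{eq_basic}
m_{y,R}\big(\im(\bar b\,\Xi b)\big)\leq\pi\int_\Sigma\im(\bar b\,\Xi b)\,d\ell+\frac{15}y\,m_{y,R}(|\Xi b|^2)+o\big(1+m_{y,R}(1)\big).
\end{equation}

\emph{Step 2: Proof of (i).} Let $p\in\Sigma$ and $b(z)=\eta(z)e^{iz\cdot\Xi(p)}$, where $\eta$ is a real cut-off function with small support around $p$. Then $\im(\bar b\,\Xi b)=\eta^2\,\Xi\cdot\Xi(p)$ is non-negative on $\Sigma$ and positive near $p$. By compactness, there are finitely many $b_l$ with $\sum_l\im(\bar b_l\,\Xi b_l)\geq1$ on $\Sigma$. Let $y\geq y_0:=30\max_\Sigma\sum_l|\Xi b_l|^2$. If $c$ vanishes on $\Sigma$, then $m_{y,R}(c)=o(m_{y,R}(1))$. Summing \eqref{eq_basic} over $l$ therefore gives
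\[
\big(\tfrac12-o(1)\big)m_{y,R}(1)\leq\pi\sum_l\int_\Sigma\im(\bar b_l\,\Xi b_l)\,d\ell+o(1).
\]
The integrals do not depend on $y$, and (i) follows.

\emph{Step 3: Proof of (ii).} For $y\leq y_1$ we have $q_y\leq(y_1/y)q_{y_1}$, so $m_{y,R}(1)$ is bounded for every fixed $y>0$. Along subsequences, $m_{y,R}$ thus converges to a finite measure $m_y$ on $\Sigma$. The diagonal entries of $[L,A(a)]$ vanish, so $m_y(\Xi a)=0$ by \eqref{eq_E3}, and $m_y$ is invariant.

A \emph{flow box of length $T$} is an open subset of $\Sigma$ that is the diffeomorphic image of $(0,T)\times\mathcal D$ under $(t,p)\mapsto\Phi_tp$, where $\mathcal D$ is a transversal disk. In such a box, invariance means that $m_y=dt\otimes m'$ and $\ell=dt\otimes\ell'$. Fix a real $\eta\in C_c^\infty(0,1)$ with $\norm\eta_2=1$. We apply \eqref{eq_basic} to $b=\beta(p)\eta(t/T)e^{it/T}$, with $\beta\in C_c^1(\mathcal D)$ real, and obtain
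\[
m'(\beta^2)\leq\pi\ell'(\beta^2)+\frac{C_2}{2yT}\,m'(\beta^2),\qquad C_2=30(1+\norm{\eta'}_2^2).
\]
Hence $m_y\leq2\pi\ell$ on every flow box of length at least $C_2/y$.

Now fix $y>0$. As $\Xi$ has no zeros, we can choose $y_1\geq y$ so large that the boxes of length at least $C_2/y_1$ cover $\Sigma$. After passing to a further subsequence, $m_y\leq(y_1/y)m_{y_1}\leq2\pi(y_1/y)\ell$, so the periodic points are $m_y$-null. Every other point lies in flow boxes of arbitrary length. Therefore $m_y(\Sigma)\leq2\pi\ell(\Sigma)$ for all $y>0$ and all subsequential limits, and \eqref{eq_nocluster} follows from \eqref{eq_count}.
\end{proof}

\subsection{Transitions across the Fermi level}

We write $j\,|\,k$ if exactly one of $\phi_j,\phi_k$ lies in $\ran P$. Then $\hs{[P,B]}^2=\sum_{j|k}|B_{kj}|^2$. A bounded family $B$ is called \emph{tame} if $[H,B]$ satisfies the two estimates in (E2).

\begin{lemma}\label{lemma_blocks}
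Let $y\geq y_0$. For every bounded family $B$,
\begin{equation}\label{eq_low}
\limsup n_R^{-1}\sum_{j|k,\ |x_j-x_k|\leq y}|B_{kj}|^2\leq2C_1y\,\enorm B^2.
\end{equation}
If $B$ is tame, then also
\begin{equation}\label{eq_high}
\limsup n_R^{-1}\sum_{j|k,\ |x_j-x_k|>y}|B_{kj}|^2\leq2C_1y^{-1}\enorm{[L,B]}^2.
\end{equation}
In particular, $\hs{[P,B]}^2=O(n_R)$ for tame $B$, and $\hs{[P,B]}^2=o(n_R)$ if in addition $\enorm B=0$.
\end{lemma}

\begin{proof}
If $j\,|\,k$, then $|x_j|\leq|x_j-x_k|$. Thus \eqref{eq_low} follows from \eqref{eq_count}. In \eqref{eq_high} we have $(x_j-x_k)^2\geq(x_j^2+y^2)/2$, so the sum over $k$ is at most $2y^{-1}q_y(x_j)\norm{[L,B]\phi_j}^2$. The near $j$ give the stated bound, and the far $j$ contribute at most $2R^{1/4}\hs{[H,B]}^2=o(n_R)$. For the last assertion, let $y\to\infty$.
\end{proof}

The next lemma is a form of Egorov's theorem at the edge. Let $\alpha_t(B)=e^{itL}Be^{-itL}$. This map preserves tameness and, since $\Pi$ commutes with $L$, also $\norm{B\Pi}$.

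\begin{lemma}\label{lemma_egorov}
For $a\in\cC^1$ and $t\in\bR$, $\enorm{\alpha_t(A(a))-A(a\circ\Phi_t)}=0$.
\end{lemma}

\begin{proof}
Let $b\in\cC^1$. In the identity $\alpha_s(A(b))-A(b)=\int_0^s\alpha_r(i[L,A(b)])\,dr$ we may, by \eqref{eq_E3}, replace $i[L,A(b)]$ with $A(\Xi b)$, up to a family of seminorm zero. Approximating $\Xi b$ uniformly by functions in $\cC^1$ and using (E2), we see that $\norm{\alpha_r(A(\Xi b))-A(\Xi b)}\to0$ as $r\to0$, uniformly in $R$. Moreover, $b\circ\Phi_s=b+s\,\Xi b+o(s)$ uniformly on $\Sigma$. Hence
\[
\enorm{\alpha_s(A(b))-A(b\circ\Phi_s)}=o(s),\qquad s\to0.
\]
Let $e(t)$ be the seminorm in the statement. Taking $b=a\circ\Phi_t$ gives $|e(t+s)-e(t)|=o(s)$ for every $t$. Thus $e$ is constant, and $e(0)=0$.
\end{proof}

Let $f\in\cC^1$ be real. Its spectral measure $\varsigma_f$ is the even measure on $\bR$ defined by
\[
\int_\Sigma f\cdot(f\circ\Phi_t)\,d\ell=\int e^{it\omega}\,d\varsigma_f(\omega).
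\]
It has a finite second moment, as $\Xi f$ is bounded. Differentiating, and using that $\int|e^{it\omega}-1|^2t^{-2}dt=2\pi|\omega|$, we find
\begin{equation}\label{eq_spectral}
\int_\Sigma f\,\Xi(f\circ\Phi_t)\,d\ell=-2\int_0^\infty\omega\sin(t\omega)\,d\varsigma_f(\omega),\qquad\Ee(f)=\int_0^\infty\omega\,d\varsigma_f(\omega).
\end{equation}
We compare $\varsigma_f$ with the following measure on $[0,\infty)$, whose total mass is $n_R^{-1}\hs{P^\perp A(f)P}^2$:
\[
\kappa_R=n_R^{-1}\sum_{\phi_j\in\ran P}\ \sum_{\phi_k\in\ran P^\perp}|A(f)_{kj}|^2\,\delta_{x_j-x_k}.
\]

\begin{prop}\label{prop_kappa}
The measures $\kappa_R$ are bounded and tight. Every weak limit point $\kappa$ coincides with $\omega\,d\varsigma_f(\omega)$ on $(0,\infty)$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lemma_blocks}. Write $A=A(f)$. For any bounded $B$,
\[
\tr(P[A,B])=\tr(PAP^\perp BP)-\tr(PBP^\perp AP).
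\]
For $B=\alpha_t(A)$ this equals $-2i\,n_R\int\sin(t\omega)\,d\kappa_R(\omega)$. By Lemmas \ref{lemma_egorov} and \ref{lemma_blocks}, replacing $\alpha_t(A)$ with $A(f\circ\Phi_t)$ changes the right side by $o(n_R)$. Lemma \ref{lemma_trace} and \eqref{eq_spectral} now give
\[
\int\sin(t\omega)\,d\kappa(\omega)=\int_0^\infty\omega\sin(t\omega)\,d\varsigma_f(\omega),\qquad t\in\bR.
\]
A finite measure on $(0,\infty)$ is determined by its sine transform.
\end{proof}

Only an atom at the origin remains undetermined. We call $f$ \emph{non-resonant} if $\kappa(\{0\})=0$ for every limit point $\kappa$.

\begin{lemma}\label{lemma_nonres}
A real $f\in\cC^1$ is non-resonant if \eqref{eq_nocluster} holds, or if $d=1$ and $\Sigma$ is connected.
\end{lemma}

\begin{proof}
In the first case we use $\kappa_R([0,y])\leq\norm f_\infty^2\,n_R^{-1}\#\{j:|x_j|\leq y\}$. In the second case $\Sigma$ is a single periodic orbit, so $f=\mathrm{const}+\Xi b$ on $\Sigma$ for some $b\in\cC^1$. By \eqref{eq_E3}, $A(f)_{kj}=i(x_k-x_j)A(b)_{kj}+B_{kj}$ for $j\neq k$, where $\enorm B=0$. Applying \eqref{eq_low} at $y_0$ to $A(b)$ and $B$, we obtain $\limsup\kappa_R([0,y])\lesssim y^2$ for $y\leq y_0$.
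\end{proof}

\section{The strong Szeg\H{o} theorem}\label{sec_szego}

\subsection{Splitting along the flow}

We first complete $f$ to a symbol whose operator almost preserves $\ran P$.

\begin{lemma}\label{lemma_split}
Let $f$ be non-resonant and $\varepsilon>0$. There is a real $\tilde f\in C_c^1$ such that
\[
\limsup n_R^{-1/2}\hs{P^\perp A(f+i\tilde f)P}\leq\varepsilon,\qquad
\Big|\frac1{4\pi}\int_\Omega\{f,\tilde f\}-\Ee(f)\Big|\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
We use a truncated Hilbert transform. For $0<\delta<1$ let
\[
\tilde f=\frac1\pi\int_\delta^{1/\delta}(f\circ\Phi_{-t}-f\circ\Phi_t)\frac{dt}t\in C^1(\Sigma),\qquad
\tilde A=\frac1\pi\int_\delta^{1/\delta}(\alpha_{-t}-\alpha_t)(A(f))\frac{dt}t,
\]
and $s_\delta(\omega)=\frac2\pi\int_\delta^{1/\delta}\sin(t\omega)\frac{dt}t$. The functions $s_\delta$ are uniformly bounded, and tend to $1$ on $(0,\infty)$ as $\delta\to0$.

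The two integrands are Lipschitz in $t$: the first in $C(\Sigma)$, and the second in operator norm, uniformly in $R$. Approximating by Riemann sums, we deduce from Lemma \ref{lemma_egorov} that the tame family $\tilde A-A(\tilde f)$ has seminorm zero. The entries of $A(f)+i\tilde A$ are $(1-s_\delta(x_j-x_k))A(f)_{kj}$. Hence, by Lemma \ref{lemma_blocks} and Proposition \ref{prop_kappa},
\[
n_R^{-1}\hs{P^\perp A(f+i\tilde f)P}^2\longrightarrow\int_0^\infty(1-s_\delta(\omega))^2\,\omega\,d\varsigma_f(\omega).
\]
On the other hand, by Lemma \ref{lemma_trace} and \eqref{eq_spectral},
\[
\frac1{4\pi}\int_\Omega\{f,\tilde f\}=\frac12\int_\Sigma f\,\Xi\tilde f\,d\ell=\int_0^\infty s_\delta(\omega)\,\omega\,d\varsigma_f(\omega).
\]
It remains to take $\delta$ small.
\end{proof}

\subsection{A differential equation for the determinant}

The determinant of a compression $PGP$ is always taken on $\ran P$.

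\begin{lemma}\label{lemma_loop}
Let $G_s$, $|s|\leq s_0$, be self-adjoint operators that depend on $R$ and are $C^1$ in $s$. Let $U$ be a bounded family and $c\in\cC^0$. Assume that, uniformly in $s$,
\begin{gather}
C^{-1}I\leq G_s\leq CI,\qquad\hs{P^\perp G_sP}\leq C|s|\,n_R^{1/2},\label{eq_loop1}\\
\partial_sG_s=G_sU+U^*G_s+sR^{-2}\big(G_sA(c)+o(1)\big).\label{eq_loop2}
\end{gather}
Then $D(s)=\log\det(PG_sP)$ satisfies
\[
\limsup_{R\to\infty}\sup_{0<|s|\leq s_0}\Big|\frac{D'(s)-D'(0)}{s\,n_R}-\int_\Omega c\,\Big|\leq2C^2\limsup_{R\to\infty}n_R^{-1/2}\hs{P^\perp UP}.
\]
\end{lemma}

\begin{proof}
Let $T=PG_sP$, so that $D'(s)=\tr(T^{-1}P\,\partial_sG_s\,P)$. For any bounded $B$ we have $PG_sBP=T\,PBP+PG_sP^\perp BP$, and therefore
\[
\big|\tr(T^{-1}PG_sBP)-\tr(PB)\big|\leq C^2|s|\,n_R^{1/2}\hs{P^\perp BP}.
\]
With $B=U$, this estimate handles the first term of \eqref{eq_loop2}. The second term gives the complex conjugate, and $\tr(P(U+U^*))=D'(0)$. For the third term we take $B=A(c)$. Since $P$ has rank $O(R^{2d})$, we have $\hs{P^\perp A(c)P}=O(R^d)$. By (E1), the third term contributes
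\[
sR^{-2}\big(\tr(PA(c))+o(R^{2d})\big)=s\,n_R\Big(\int_\Omega c+o(1)\Big).\qedhere
\]
\end{proof}

\begin{theorem}\label{th_szego}
Let $H$ have a regular edge, let $P$ be a Fermi projection, and let $f\in\cC^1$ be real and non-resonant. Then, uniformly for $|s|\leq s_0$,
\[
\log\det\big(PA(e^{sf})P\big)=s\tr(PA(f))+\tfrac12s^2n_R\big(\cE(f)+o(1)\big).
\]
\end{theorem}

\begin{proof}
Let $G_s=A(e^{sf})$, and let $\mathcal X_R$ be the determinantal process with kernel $VPV^*$. By \eqref{eq_dpp}, for real $a$,
\begin{equation}\label{eq_var}
\Var\mathcal X_R(a)=\tr\big(P(A(a^2)-A(a)^2)\big)+\hs{P^\perp A(a)P}^2.
\end{equation}
The first term is non-negative by \eqref{eq_semi}. For $a=f$ it equals $n_R(\Eb(f)+o(1))$, by \eqref{eq_product} and (E1), while the second term is $O(n_R)$. The integral formula in \eqref{eq_dpp} then gives
\[
\hs{P^\perp G_sP}^2\leq\Var\mathcal X_R(e^{sf})\leq s^2e^{2s_0\norm f_\infty}\Var\mathcal X_R(f)\lesssim s^2n_R.
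\]
Thus \eqref{eq_loop1} holds for some constant $C$.

Given $\varepsilon>0$, take $\tilde f$ from Lemma \ref{lemma_split}, and set $u=\frac12(f+i\tilde f)$ and $U=A(u)$. Then $\partial_sG_s=A(e^{sf}u)+A(\bar ue^{sf})$. The functions $a_s=(e^{sf}-1)/s$ form a relatively compact subset of $\cC^1$. Applying \eqref{eq_product} to the products $a_su$ and $\bar ua_s$, and then Lemma \ref{lemma_calc}(i), we obtain \eqref{eq_loop2} with
\[
c=\Gamma(f,u)+\Gamma(\bar u,f)=\nabla f\cdot C_g\nabla f+\tfrac1{4\pi}\{f,\tilde f\}.
\]
By Lemma \ref{lemma_loop}, the quotient $(D'(s)-D'(0))/(sn_R)$ differs from $\cE(f)$ by at most $(C^2+1)\varepsilon+o(1)$. Neither $D$ nor $C$ depends on $\varepsilon$, so the quotient converges uniformly to $\cE(f)$. Integration in $s$ completes the proof.
\end{proof}

\subsection{Application to finite WH ensembles}

\begin{proof}[Proof of Theorem \ref{th_main}]
By Proposition \ref{prop_edge}, $H_{R\Omega}$ has a regular edge. The projection $P$ onto its first $N_R$ eigenfunctions is a Fermi projection, with $\mu_R=\lambda_{N_R}$. In case (b), \eqref{eq_nocluster} holds by Proposition \ref{prop_count}. In case (c) it holds if we take instead $\mu_R=\lambda_{N_R}-\varepsilon/\Lambda$, with $\varepsilon>0$ small. By Lemma \ref{lemma_nonres}, $f$ is non-resonant in all three cases, and \eqref{eq_main} follows from Theorem \ref{th_szego} and \eqref{eq_dpp}. Dividing by $s^2$ and letting $s\to0$ gives the variance. Replacing $s$ with $sR^{1-d}$ gives the convergence in law.
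\end{proof}

\begin{proof}[Proof of Theorem \ref{th_all}]
Part (i) follows from \eqref{eq_var}, Proposition \ref{prop_kappa} and \eqref{eq_spectral}.

By Proposition \ref{prop_level}(i), it suffices to prove (ii) on a compact interval $\mathcal I$ of regular levels. On $\mathcal I$, the edge flow, and hence $\cE(f)$, depends continuously on $\mu$. By \eqref{eq_plunge}, a small neighborhood of $\mathcal I$ contains $O(\Lambda n_R)$ eigenvalues. Therefore
\[
\int_{\mathcal I}\#\{j:\Lambda|\lambda_j-\mu|\leq4^{-k}\}\,d\mu\lesssim4^{-k}n_R,\qquad k\geq0.
\]
Let $\mathcal B_R$ be the set of $\mu\in\mathcal I$ for which the integrand exceeds $2^{-k}n_R$ for some $k\geq k_0$. Then $|\mathcal B_R|\lesssim2^{-k_0}$. Every convergent sequence $\mu_R\in\mathcal I\setminus\mathcal B_R$ satisfies \eqref{eq_nocluster}, so Theorem \ref{th_szego} applies to it. By compactness, the error in \eqref{eq_main} tends to zero uniformly on $\mathcal I\setminus\mathcal B_R$. Since $k_0$ is arbitrary, (ii) follows.
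\end{proof}

\section{Planar domains with several boundary components}\label{sec_multi}

\begin{proof}[Proof of Theorem \ref{th_multi}]
The argument applies to any regular edge with $d=1$, so that $n_R=1$.

\emph{Step 1: The resonant modes.} By \eqref{eq_count}, the number of $x_j$ in a bounded interval stays bounded. We pass to a subsequence on which a fixed number of the $x_j$ tend to zero, while all others satisfy $|x_j|\geq2\varepsilon$ for some $\varepsilon>0$. Let $\Pi_0$ be the spectral projection that corresponds to the former, and set
\[
P_+=1_{(\varepsilon,\infty)}(L),\qquad P_-=1_{(-\varepsilon,\infty)}(L)=P_++\Pi_0.
\]
These are Fermi projections, and they satisfy \eqref{eq_nocluster} relative to the levels $\mu_R\pm\varepsilon/\Lambda$. Moreover, $P=P_++P'$ with $P'\leq\Pi_0$.

The orbit $\Sigma_l$ has period $T_l=2\pi\ell(\Sigma_l)$. For $k\in\mathbb Z$ let $\omega=2\pi k/T_l$. Let $e_{l,k}$ be equal to $e^{i\omega t}$ on $\Sigma_l$, where $t$ is the time of the flow, and to zero on the other components. By \eqref{eq_E3}, $B=A(e_{l,k})$ satisfies $\norm{(L-x_j-\omega)B\phi_j}\to0$, uniformly for bounded $x_j$. In view of the spectral gaps, this implies
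\begin{equation}\label{eq_ladder}
\Pi_0B\Pi_0\to0\ \ (k\neq0),\qquad\Pi_0^\perp B\Pi_0\to0\ \ (k=0),\qquad P_+^\perp B\Pi_0\to0\ \ (k>0).
\end{equation}
It also implies that
\begin{equation}\label{eq_triangular}
\hs{P_\pm^\perp A(b)P_\pm}\to0
\end{equation}
whenever $b\in\cC^1$ is, on $\Sigma$, a uniform limit of linear combinations of the $e_{l,k}$ with $k\geq0$. Indeed, for such a combination the entries with bounded energy difference contribute $o(1)$. This passes to $b$ by \eqref{eq_low}, and the remaining entries of $A(b)$ are controlled by \eqref{eq_high}.

\emph{Step 2: At most one mode per component.} We identify $\ran\Pi_0$ with a fixed finite-dimensional space, and pass to a subsequence on which $P'\to P'_\infty$ and $\Pi_0A(e_{l,0})\Pi_0\to\Pi_l$ for $l=1,\ldots,M$. By \eqref{eq_ladder} and Lemma \ref{lemma_calc}(i), the $\Pi_l$ are mutually orthogonal projections that sum to the identity. Approximation by trigonometric polynomials gives
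\begin{equation}\label{eq_average}
\Pi_0A(c)\Pi_0\longrightarrow\textstyle\sum_l\langle c\rangle_l\,\Pi_l,\qquad c\in\cC^0.
\end{equation}
For $B=A(e_{l,1})$ we have $\hs{B\Pi_0}^2\to\operatorname{rank}\Pi_l$. On the other hand, by \eqref{eq_ladder}, \eqref{eq_triangular} and Lemma \ref{lemma_trace},
\[
\hs{B\Pi_0}^2\leq\hs{P_+BP_+^\perp}^2+o(1)=\tr(P_+[B,B^*])+o(1)\longrightarrow\frac{2\pi}{T_l}\,\ell(\Sigma_l)=1.
\]
So each $\Pi_l$ has rank at most one, and $P'_\infty$ can be viewed as a projection on $\ell^2(\{l:\Pi_l\neq0\})$. Let $(\xi_l)$ be the associated determinantal process, with $\xi_l=0$ if $\Pi_l=0$.

\emph{Step 3: A Schur complement.} Let $\mathsf S$, acting on $\ran\Pi_0$, be the Schur complement of the block $P_+A(e^f)P_+$ in $P_-A(e^f)P_-$. Then
\begin{equation}\label{eq_schur}
\det\big(PA(e^f)P\big)=\det\big(P_+A(e^f)P_+\big)\,\det(P'\mathsf SP').
\end{equation}
We claim that $\mathsf S\to\sum_le^{\langle f\rangle_l}\Pi_l$. Schur complements of uniformly positive and bounded operators are Lipschitz in the operator norm. We may thus assume that $f$ is a trigonometric polynomial on each $\Sigma_l$. Choose $u\in\cC^1$ with $u+\bar u=f$ that has only non-negative frequencies on each $\Sigma_l$, and with $\langle u\rangle_l=\frac12\langle f\rangle_l$. Let $B=A(e^u)$. Then $A(e^f)=B^*B+o(1)$, and \eqref{eq_triangular} gives
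\[
P_-A(e^f)P_-=\mathsf T^*\mathsf T+o(1),\qquad\mathsf T=\begin{pmatrix}P_+BP_+&P_+B\Pi_0\\0&\Pi_0B\Pi_0\end{pmatrix}.
\]
In particular, $\mathsf T$ is invertible for large $R$, and the Schur complement of $\mathsf T^*\mathsf T$ is $(\Pi_0B\Pi_0)^*\Pi_0B\Pi_0$. Since $\langle e^u\rangle_l=e^{\langle u\rangle_l}$, the claim follows from \eqref{eq_average}.

We apply Theorem \ref{th_szego} to the first factor in \eqref{eq_schur}. The second factor converges to $\bE\exp\sum_l\langle f\rangle_l\xi_l$, and $\tr(P'A(f))\to\sum_l\langle f\rangle_l\bE\xi_l$. Therefore
\[
\bE\,e^{\cF_R(f)}\longrightarrow e^{\cE(f)/2}\;\bE\exp\textstyle\sum_l\langle f\rangle_l(\xi_l-\bE\xi_l).
\]
This holds for all real multiples of $f$, and the theorem follows.
\end{proof}

\section{Transference to Schr\"odinger operators}\label{sec_fermi}

\subsection{The edge of a Fermi sea}

We use the semiclassical functional calculus in the following form. If $\delta>0$ is small and $\psi\in C_c^\infty((-\infty,E+\delta))$, then $\psi(\mathcal H_\hbar)$ has rank $O(\hbar^{-d})$. It differs from the semiclassical Weyl quantization of $\psi\circ\mathfrak h$ by $O(\hbar^2)$ in operator norm and by $o(\hbar^{-d})$ in trace norm. See \cite[Chapters 8 and 9]{DS}, and \cite[Section 2.2]{DL1} for the fact that the behavior of $Q$ in the forbidden region is irrelevant.

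\begin{proof}[Proof of Theorem \ref{th_fermi}]
\emph{Step 1: Change of quantization.} Let $R^2=(2\pi\hbar)^{-1}$. After a unitary dilation, the semiclassical Weyl quantization of $a$ becomes $a_R^w$. In particular, multiplication by $f$ becomes $f_R^w$, where $f$ is regarded as a function on phase space. Let $g(t)=2^{d/4}e^{-\pi|t|^2}$, so that $z^0=0$ and $C_g=\frac1{4\pi}I$. If all derivatives of $a$ are bounded, then Taylor's formula for $a_R*W$ and the Calder\'on-Vaillancourt theorem give
\begin{equation}\label{eq_weyl}
a_R^w=A(a)-\tfrac1{8\pi}R^{-2}A(\Delta a)+O(R^{-3}).
\end{equation}
By Lemma \ref{lemma_calc}, it follows that
\begin{equation}\label{eq_weylcomm}
[a_R^w,A(b)]=\tfrac i{2\pi}R^{-2}A(\{a,b\})+o(R^{-2}),\qquad b\in\cC^1.
\end{equation}
Both estimates are uniform when each derivative of $a$ is uniformly bounded.

\emph{Step 2: The edge is regular.} Choose $\psi$ as above, non-increasing on $[\min Q,\infty)$, with $\psi(t)=1+E-t$ near $E$. Let $H=\psi(\mathcal H_\hbar)$, $\mu=1$ and $\Lambda=2\pi R^2=\hbar^{-1}$. Then $P=1_{(-\infty,E_\hbar]}(\mathcal H_\hbar)$ is a Fermi projection, with $\mu_R=\psi(E_\hbar)$.

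Property (E1) follows from the functional calculus, by enclosing the projection between smooth functions of $\mathcal H_\hbar$. By \eqref{eq_weylcomm},
\[
i\Lambda[H,A(a)]=-A(\{\psi\circ\mathfrak h,a\})+o(1).
\]
As $[H,A(a)]$ has rank $O(R^{2d})$, this proves (E2). On $\Sigma$ we have $-\{\psi\circ\mathfrak h,a\}=\Xi a$. For (E3) it thus remains to show that $A(c)u_R\to0$ when $c\in\cC^0$ vanishes on $\Sigma$. Such a $c$ is a uniform limit of functions $c'(\psi\circ\mathfrak h-1)$ with $c'\in\cC^0$, and $A(c'(\psi\circ\mathfrak h-1))=A(c')(H-1)+o(1)$. This proves (E3).

\emph{Step 3: The determinant.} By \eqref{eq_dpp} and \eqref{eq_weyl},
\[
\Var\cF_\hbar(f)=\hs{P^\perp f_R^wP}^2=\hs{P^\perp A(f)P}^2+o(n_R).
\]
Proposition \ref{prop_kappa} now gives the analogue of Theorem \ref{th_all}(i).

Let $f$ be non-resonant, and let $G_s=(e^{sf})_R^w$, which is a multiplication operator. As before, \eqref{eq_loop1} follows from the integral formula for the variance. With $\tilde f$ from Lemma \ref{lemma_split} and $U=\frac12(f_R^w+iA(\tilde f))$, we have the exact identity
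\[
\partial_sG_s=G_sU+U^*G_s-\tfrac i2[G_s,A(\tilde f)].
\]
Applying \eqref{eq_weylcomm} to $a=(e^{sf}-1)/s$, we obtain \eqref{eq_loop2} with $c=\frac1{4\pi}\{f,\tilde f\}$. Moreover, $\hs{(f_R^w-A(f))P}=o(n_R^{1/2})$. Lemma \ref{lemma_loop} then yields Theorem \ref{th_szego} with $(e^{sf})^w_R$, $f_R^w$ and $\Ee$ in place of $A(e^{sf})$, $A(f)$ and $\cE$.

The deductions of Theorems \ref{th_main} and \ref{th_all}(ii) are unchanged, because a neighborhood of $E$ contains $O(\hbar^{-d})=O(\Lambda n_R)$ eigenvalues. The proof of Theorem \ref{th_multi} also carries over: since $(e^f)_R^w=A(e^f)+o(1)$, the Schur complement has the same limit.
\end{proof}

\subsection{Examples of resonances}\label{sec_examples}

\emph{The double well.} Let $d=1$, $Q(x)=x^4-x^2$ and $-1/4<E<0$. Let $E_\hbar\to E$ be such that the number of particles is odd. We claim that
\begin{equation}\label{eq_double}
\cF_\hbar(f)\longrightarrow\sqrt{\Ee(f)}\,\mathcal N+\tfrac12\big(\langle f\rangle_1-\langle f\rangle_2\big)\epsilon
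\end{equation}
in law, where $\epsilon$ is an independent uniform random sign.

Take an odd test function $f_0$ that equals $1$ near the first well and $-1$ near the second, so that $\Ee(f_0)=0$. The process is invariant under $x\mapsto-x$, so the linear statistic of $f_0$ is symmetric and coincides with $\cF_\hbar(f_0)$. By Agmon's estimates, it is an odd integer with probability tending to one. Hence, along any subsequence provided by Theorem \ref{th_fermi}, the limit $\xi_1-\xi_2-\bE(\xi_1-\xi_2)$ is symmetric and non-zero. As $\xi_1+\xi_2$ is deterministic, we must have $\xi_1+\xi_2=1$ and $\bE\xi_1=1/2$. This proves \eqref{eq_double}.

\emph{Two disks.} Let $g=h_0$, and let $\Omega=-\Omega$ consist of two disks with disjoint closures. Let $N_R=\lceil|R\Omega|\rceil$ be odd, and choose each $\phi_j$ even or odd. The one-point intensity is at most $\lambda_{N_R}^{-1}\langle H_{R\Omega}\pi(z)g,\pi(z)g\rangle$, which decays rapidly away from $R\Omega$. The same argument therefore gives \eqref{eq_double} for $\cF_R(f)$, with $\cE$ in place of $\Ee$.

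\emph{A variance without a limit.} Let $d=2$, $Q(x)=(|x_1|-2)^2+x_2^2$ and $E_\hbar=E=1$. Let $f$ equal $\operatorname{sgn}x_1$ near $\{Q\leq1\}$, so that $\Ee(f)=0$. The eigenvalues of $\mathcal H_\hbar$ are $e_k^\pm+(2m+1)\hbar$, with $k,m\geq0$. Here $e_k^+$ and $e_k^-$ are the Neumann and Dirichlet eigenvalues of $-\hbar^2\partial^2+(x_1-2)^2$ on $(0,\infty)$, and they correspond to eigenfunctions that are even and odd in $x_1$. Below energy $2$, Dirichlet-Neumann bracketing gives
\[
e_k^+\leq(2k+1)\hbar<e_k^-.
\]
By Agmon's estimates, these three numbers differ by $O(\hbar^\infty)$, and the two normalized eigenfunctions agree on $(0,\infty)$ up to $O(\hbar^\infty)$.

If $\hbar^{-1}$ runs through the odd integers, then condition (c) holds, and $\hbar\Var\cF_\hbar(f)\to0$. If $\hbar^{-1}=2n$, then for each of the $n$ pairs with $k+m=n-1$ the even state is occupied and the odd state is not. The matrix element of $f$ between them has modulus $1+o(1)$. Hence $\liminf\hbar\Var\cF_\hbar(f)\geq1/2$ along the even integers.

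\appendix

\section{Auxiliary material}

\subsection{Determinantal formulas}

Let $\mathcal X$ be the determinantal process associated with a finite-rank orthogonal projection $\mathsf K$, and let $a$ be real and bounded. Then (see, e.g., \cite[Chapter 4]{HKPV})
\begin{equation}\label{eq_dpp}
\begin{gathered}
\bE\,e^{\mathcal X(a)}=\det(\mathsf Ke^a\mathsf K),\qquad\bE\,\mathcal X(a)=\tr(\mathsf Ka),\\
\Var\mathcal X(a)=\hs{(I-\mathsf K)a\mathsf K}^2=\frac12\iint|a(z)-a(z')|^2|\mathsf K(z,z')|^2\,dz\,dz'.
\end{gathered}
\end{equation}
We use these formulas with $\mathsf K=VPV^*$ on phase space and with $\mathsf K=P$ on configuration space.

\subsection{Levels and numbers of points}

\begin{proof}[Proof of Proposition \ref{prop_level}]
(i) The function $F$ is smooth, and tends to $1$ and $0$ as $t\to-\infty$ and $t\to+\infty$, uniformly in $\nu$. Hence the non-regular levels form a closed subset of $(0,1)$. By Sard's theorem, it suffices to show that $(\nu,t)$ is a critical point of $F$ whenever $w_\nu(t)=0$.

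By the symplectic covariance of the Wigner distribution, we may assume that $\nu$ is the first coordinate vector. Then $w_\nu(t)=\int|g(t,x')|^2dx'$, so $g(t,\cdot)=0$. The function $z_\alpha W$ is the real part of the cross-Wigner distribution of $Z_\alpha g$ and $g$. Therefore
\[
\partial_{\nu_\alpha}F(\nu,t)=\int_{z_1=t}z_\alpha W=\operatorname{Re}\int(Z_\alpha g)(t,x')\,\overline{g(t,x')}\,dx'=0.
\]

(ii) Let $H=H_{R\Omega}$, and let $q$ be a polynomial with $q(0)=q(1)=0$. We first show that
\begin{equation}\label{eq_twoterm}
R^{1-2d}\tr q(H)\longrightarrow\int_\Sigma\int_{\bR}q\big(F(\nu(p),t)\big)\,dt\,d\sigma(p).
\end{equation}
We have $\tr q(H)=\int\langle q(H_{R\Omega-z})g,g\rangle\,dz$. The integrand decays rapidly with $\dist(z,R\Sigma)$, uniformly in $R$, because $\norm{H_{R\Omega-z}g}$ does so outside $R\Omega$ and $\norm{(I-H_{R\Omega-z})g}$ does so inside.

After a partition of unity in $z/R$, we may assume that $\Sigma$ is a graph in a direction $e$ with $e\cdot\nu$ bounded below. We write $z=Rp+te/(e\cdot\nu(p))$ with $p\in\Sigma$. Then $dz=R^{2d-1}dt\,d\sigma(p)$ and $\dist(z,R\Sigma)\asymp|t|$. For fixed $p$ and $t$, the set $R\Omega-z$ converges locally to the half-space $\{\zeta:\zeta\cdot\nu(p)<-t\}$, and the corresponding operators converge strongly. By \eqref{eq_half}, the integrand tends to $\int q(F(\nu(p),t+t'))w_{\nu(p)}(t')\,dt'$. Dominated convergence gives \eqref{eq_twoterm}.

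Thus the measures $R^{1-2d}\sum_j\lambda_j(1-\lambda_j)\delta_{\lambda_j}$ converge weakly on $[0,1]$, and the limit has no atom at a regular level $\mu'$. Consequently, \eqref{eq_twoterm} also holds for $q(\lambda)=1_{(\mu',1]}(\lambda)-\lambda$. For this $q$, the inner integral equals $t_\nu(\mu')-z^0\cdot\nu$. Since $\tr H=|R\Omega|$ and $\int_\Sigma\nu\,d\sigma=0$, we obtain
\[
\#\{j:\lambda_j>\mu'\}=|R\Omega|+\big(\tau(\mu')+o(1)\big)R^{2d-1}.
\]
All levels near $\mu$ are regular, and $\tau$ is strictly decreasing there. Hence $\lambda_{N_R}\to\mu$.
\end{proof}

\end{document}
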